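\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Trees do not characterize the degrees of categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\es}{\emptyset}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\emp}{\langle\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\Cat}{\mathrm{CatSpec}}

\begin{document}
\maketitle

\begin{abstract}
The \emph{path spectrum} of a computable sequence of trees is the set of Turing degrees that compute a path through each ill-founded tree in the sequence. Every degree of categoricity is the least element of a path spectrum.

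We show that the converse is false, by constructing a least element $\dg d\geq\dg0'$ of a path spectrum which is not a degree of categoricity. This gives a degree of bi-embeddable categoricity which is not a degree of categoricity. We also show that the bound $\dg0'$ is sharp among the $\Sigma^0_2$ degrees above it: on the cone above any $\Sigma^0_2$ degree $\dg b>\dg0'$, the degrees of categoricity are exactly the least elements of path spectra.
\end{abstract}

\section{Introduction}

Two computable copies of one structure need not be computably isomorphic. Fokina, Kalimullin and Miller \cite{FKM} proposed measuring a structure by the information needed to find isomorphisms between its computable copies.

\begin{definition}
The \emph{categoricity spectrum} $\Cat(\A)$ of a computable structure $\A$ is the set of degrees which compute, for each computable $\B\cong\A$, an isomorphism between $\A$ and $\B$. A degree is a \emph{degree of categoricity} if it is the least element of a categoricity spectrum.
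\end{definition}

For instance, $(\mathbb Q,<)$ has degree of categoricity $\dg0$, and $(\mathbb N,<)$ has degree of categoricity $\dg0'$. The main problem in the area is to say which degrees occur. Csima, Franklin and Shore \cite{CFS} proved that all of them are hyperarithmetical. Anderson and Csima \cite{AC} ruled out the degrees of $2$-generics relative to perfect trees, the nonzero hyperimmune-free degrees, and a $\Sigma^0_2$ degree. In the other direction, every $\Delta^0_2$ degree occurs \cite{CN}.

The negative results just listed rest on a single property of isomorphisms: those between two given computable structures are the paths through a computable tree. So they really concern the following notion.

\begin{definition}
The \emph{path spectrum} of a computable sequence $(T_k)_{k\in\omega}$ of subtrees of $\omega^{<\omega}$ is the set of degrees which compute a path through $T_k$ for every $k$ such that $T_k$ is ill-founded. No uniformity in $k$ is required.
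\end{definition}

Every categoricity spectrum is a path spectrum. One may hope that this is the only restriction, so that the degrees of categoricity are exactly the least elements of path spectra. There is good evidence for this. Lowness for isomorphism is the same as lowness for paths \cite{FT}, and likewise for highness \cite{CFT}. Building on Turetsky \cite{Tur}, Csima and Rossegger \cite{CR} showed that above $\dg0''$ the \emph{strong} degrees of categoricity, those witnessed by a single pair of copies, are exactly the \emph{treeable} degrees, the least elements of path spectra of single trees. A recent preprint \cite{NS} shows that not every degree of categoricity is strong, which makes sequences of trees the natural candidate for a general characterization.

We show that this characterization is false. Our example also separates isomorphisms from embeddings. Following Bazhenov, Fokina, Rossegger and San Mauro \cite{BFRS}, the \emph{bi-embeddable categoricity spectrum} of $\A$ is the set of degrees which compute embeddings in both directions between $\A$ and each computable structure bi-embeddable with $\A$. Its least element, if there is one, is a \emph{degree of bi-embeddable categoricity}.

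\begin{theorem}\label{main}
There is a degree $\dg d$ with $\dg0'\leq\dg d\leq\dg0^{(5)}$ which is the least element of a path spectrum, and is a degree of bi-embeddable categoricity, but is not a degree of categoricity.
\end{theorem}

The reason is a restriction on isomorphism which has no counterpart for trees. If the tree of partial isomorphisms between two nonisomorphic structures looks ill-founded in a sufficiently effective way, then the two structures can be mixed, and their index sets are not arithmetical.

Our second theorem shows that any $\Sigma^0_2$ information beyond $\dg0'$ removes the obstruction.

\begin{theorem}\label{threshold}
For a $\Sigma^0_2$ degree $\dg b\geq\dg0'$, the following are equivalent.
\begin{enumerate}
\item $\dg b>\dg0'$.
\item Every path spectrum contained in the cone above $\dg b$ is a categoricity spectrum.
\item Above $\dg b$, the degrees of categoricity are exactly the least elements of path spectra.
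\item Above $\dg b$, the degrees of categoricity are exactly the degrees of bi-embeddable categoricity.
\end{enumerate}
\end{theorem}

Section \ref{basic} proves the mixing theorem. Section \ref{filter} gives a construction of trees, which is used in section \ref{counter} to build $\dg d$. In section \ref{above} we realize path spectra as categoricity spectra, under a hypothesis that also covers the degrees above $\dg0'$ which are diagonally noncomputable relative to $\es'$. Section \ref{biemb} treats embeddings and completes the proofs of both theorems.

\section{Notation}

Trees are nonempty subsets of $\omega^{<\omega}$ closed under initial segments, and $[T]$ is the set of paths through $T$. We write $\sigma^-$ for $\sigma$ with its last entry removed. We fix an effective list $(S_i)$ of all c.e.\ trees. An \emph{order-embedding} is a map $\Lambda$ on a tree such that $\sigma\subseteq\tau$ if and only if $\Lambda(\sigma)\subseteq\Lambda(\tau)$. It sends a path $y$ to $\Lambda[y]=\bigcup_n\Lambda(y\res n)$.

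Structures have domain $\omega$ and a finite language. For categoricity spectra this loses nothing \cite{HKSS}. In sections \ref{basic} and \ref{counter} we replace functions and constants by their graphs. We let $(\M_e)$ list the partial computable structures in the language at hand, and put
\[\mathrm{Ind}(\A)=\{e : \M_e\text{ is total and }\M_e\cong\A\}.\]

For computable $\A$ and $\B$, let $\mathrm{Iso}(\A,\B)$ be the computable tree of strings $\sigma$, with entries $\sigma(n)=\la a_n,b_n\ra$, such that
\[p_\sigma=\{(n,b_n):n<|\sigma|\}\cup\{(a_n,n):n<|\sigma|\}\]
is a partial isomorphism from $\A$ to $\B$. Its paths correspond, degree for degree, to the isomorphisms.

We use the following standard device, which goes back to Jockusch and McLaughlin \cite{JM}.

\begin{lemma}\label{skolem}
Fix $k$. Given uniformly $\Sigma^0_3(\es^{(k)})$ classes $P_n\subseteq\omega^\omega$, there is a computable sequence of trees $T_n$ such that a degree computes a path through $T_n$ if and only if it computes $Y\oplus\es^{(k)}$ for some $Y\in P_n$. For a $\Pi^0_2(\es^{(k)})$ class $\{Y\}$, the tree can be taken to have a unique path, which has $Y$ as a coordinate and has the degree of $Y\oplus\es^{(k)}$.
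\end{lemma}

\begin{proof}
The set $\es^{(k)}$ is a $\Pi^0_2$ singleton. So ``$Z=\es^{(k)}$ and $Y\in P_n$'' can be written as $\exists a\,\forall x\,\exists y\,R(n,a,x,y,Y,Z)$ with $R$ computable. Let the paths through $T_n$ list $a$, $Y$, $Z$, and the least witness $y$ for each $x$. In the $\Pi^0_2$ case, omit $a$.
\end{proof}

The class of isomorphisms from $\A$ to $\M_e$, taken to be empty if $\M_e$ is not total, is uniformly $\Pi^0_2$. So is the class of pairs of embeddings in the two directions. Hence all categoricity spectra and all bi-embeddable categoricity spectra are path spectra.

\section{Basic construction}\label{basic}

We first say what it means for a tree to look ill-founded.

\begin{definition}
A tree $S$ is \emph{approximable} if there are uniformly $\Sigma^0_2$ sets $E_k\subseteq S$, each containing $\emp$, such that every string in $E_{k+1}$ has arbitrarily long extensions in $E_k$. A degree $\dg d$ is \emph{approximable} if every computable tree with a $\dg d$-computable path is approximable.
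\end{definition}

An approximable tree may be well-founded. Let $L$ be the computable tree of strictly decreasing sequences of ordinals below $\omega^2$. Then $L$ is approximable: take $E_k$ to consist of the sequences whose entries are all at least $\omega\cdot k$.

Counting quantifiers shows that $\{i:S_i\text{ is approximable}\}$ is $\Sigma^0_4$. Also, if $R$ is approximable and there is a $\es'$-computable, monotone, length-preserving map from $R$ to $S$, then $S$ is approximable, as witnessed by the images of the sets $E_k$.

The next theorem is a variant of the theorem of Ash and Knight on pairs of structures \cite{AK}. They assume that the back-and-forth relations are c.e., whereas we have only a $\Sigma^0_2$ system. We phrase the proof in terms of games, in the spirit of Montalb\'an \cite{Mon}. The last step, in which we check that we can retreat before we extend a diagram, uses an idea of Goncharov \cite{Gon}.

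\begin{theorem}\label{pairs}
Let $\A$ and $\B$ be computable structures such that $\mathrm{Iso}(\A,\B)$ is approximable, and let $P$ be an arithmetical set. There are uniformly computable structures $\C_e$ with $\C_e\cong\B$ if $e\in P$, and $\C_e\cong\A$ otherwise.
\end{theorem}

Fix sets $E_k$ witnessing approximability. By a \emph{tuple} we mean a finite sequence of distinct elements of $\A$ or of $\B$, tagged with its structure. Write $\bar a\sim_0\bar b$ if $\bar a$ and $\bar b$ have the same atomic type. For $k\geq1$, let $\sim_k$ be the equivalence relation generated by the pairs $(\bar a,p_\sigma(\bar a))$, where $\sigma\in E_j$ for some $j\geq k$ and $\bar a$ lies in the domain of $p_\sigma$.

Each $\sim_k$ is c.e.\ in $\es'$ and contains $\sim_{k+1}$, and it relates the empty tuples of $\A$ and $\B$. Moreover,
\begin{equation}\label{forth}
\text{if $\bar a\sim_{k+1}\bar b$, then every extension of $\bar a$ is $\sim_k$ to an extension of $\bar b$.}
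\end{equation}
For a generating pair, taken in either order, this follows by extending $\sigma\in E_j$ to a long enough string in $E_{j-1}$. It then follows for chains of generating pairs.

A \emph{$k$-run} is a sequence of tuples $\bar x_0,\bar y_0,\bar x_1,\bar y_1,\dots$ such that
\begin{itemize}
\item $\bar x_0$ is the empty tuple of $\A$;
\item $\bar y_s$ extends $\bar x_s$ and contains the first $s$ elements of its structure;
\item $\bar x_{s+1}\sim_k\bar y_s$.
\end{itemize}
The \emph{limit} of an infinite run is the structure on $\omega$ in which $(0,\dots,|\bar y_s|-1)$ has the atomic type of $\bar y_s$ for every $s$. A run \emph{follows} a partial function $F$ if $\bar x_{s+1}=F(\bar y_0,\dots,\bar y_s)$ throughout. We call $F$ a \emph{$k$-strategy} if, whenever a finite $k$-run ending with $\bar y_s$ follows $F$, the value $F(\bar y_0,\dots,\bar y_s)$ is defined and is $\sim_k\bar y_s$.

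\begin{lemma}\label{down}
Let $k\geq1$. From a $\es^{(k+1)}$-computable $(k+1)$-strategy $F$ we can uniformly obtain a $\es^{(k)}$-computable $k$-strategy $F'$ such that the limit of each $k$-run following $F'$ is the limit of a $(k+1)$-run following $F$.
\end{lemma}

\begin{proof}
Take total, uniformly $\es^{(k)}$-computable functions $F_s$ that converge to $F$ wherever $F$ is defined. We may assume that $F_s(\bar b_0,\dots,\bar b_i)\sim_{k+1}\bar b_i$ always holds. Indeed, if $\es'$ does not confirm this within $s$ steps, we replace the value by $\bar b_i$.

The strategy $F'$ keeps a \emph{stack}, which is a finite $(k+1)$-run
\[\bar a_0,\bar b_0,\dots,\bar b_{m-1},\bar a_m\]
such that the current tuple $\bar x_s$ extends $\bar a_m$, and $m\leq s$. Initially the stack is just $\bar x_0$. On receiving $\bar y_s$, it acts as follows.

If $\bar a_{i+1}=F_s(\bar b_0,\dots,\bar b_i)$ for all $i<m$, it pushes $\bar b_m=\bar y_s$ and $\bar a_{m+1}=F_s(\bar b_0,\dots,\bar b_m)$, and plays $\bar x_{s+1}=\bar a_{m+1}$.

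Otherwise, let $i$ be least where equality fails. Applying (\ref{forth}) repeatedly down the stack shows that $\bar y_s$ is $\sim_k$ to an extension of $\bar b_i$. By one more application, it is $\sim_k$ to an extension of $F_s(\bar b_0,\dots,\bar b_i)$. The strategy finds such an extension using $\es'$, and plays it as $\bar x_{s+1}$. It resets $\bar a_{i+1}=F_s(\bar b_0,\dots,\bar b_i)$ and deletes all later entries of the stack.

Consider an infinite run following $F'$. Suppose that the entries up to $\bar a_i$ have settled and follow $F$. Once the finitely many relevant approximations have converged, $\bar b_i$ is defined by the end of the next round and is never deleted. After that, $\bar a_{i+1}$ settles on $F(\bar b_0,\dots,\bar b_i)$. So the stack converges to an infinite $(k+1)$-run following $F$. For each $i$ and all large $s$, the first $|\bar b_i|$ entries of $\bar y_s$ have the atomic type of the final $\bar b_i$. Hence the two runs have the same limit.
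\end{proof}

\begin{lemma}\label{bottom}
From a $\es'$-computable $1$-strategy $F$ we can uniformly obtain a computable structure which is the limit of a $1$-run following $F$.
\end{lemma}

\begin{proof}
Take computable approximations $F_t$ to $F$. We keep a stack of tuples $\bar b_0,\dots,\bar b_{m-1}$ and an atomic type $\delta$, both initially empty, such that every $\bar b_i$ has an extension of type $\delta$.

At stage $t$, let $\bar a^t_0$ be the empty tuple of $\A$, and let $\bar a^t_{i+1}=F_t(\bar b_0,\dots,\bar b_i)$. If some $\bar b_i$ does not extend $\bar a^t_i$, delete the first such entry and all later ones. Let $m$ be the resulting length of the stack. Search for $t$ steps for a tuple $\bar b$ such that
\begin{itemize}
\item $\bar b$ extends $\bar a^t_m$ and contains the first $m$ elements of its structure;
\item the atomic type of $\bar b$ extends $\delta$;
\item each $\bar b_i$ with $i<m$ has an extension with the same atomic type as $\bar b$.
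\end{itemize}
If one is found, push it as $\bar b_m$ and let $\delta$ be its atomic type.

Suppose that $\bar b_0,\dots,\bar b_{m-1}$ have settled and belong to a finite run $\bar a_0,\bar b_0,\dots,\bar a_m$ following $F$. Go to a stage after which they do not change and $\bar a^t_i=\bar a_i$ for $i\leq m$. Any entry $\bar b_m$ present at the end of a later stage extends $\bar a_m$ and is permanent.

If there is never such an entry, then $\delta$ is constant from then on. For $m=0$ the search trivially succeeds. For $m>0$, some extension of $\bar b_{m-1}$ has type $\delta$, so by (\ref{forth}) some extension of $\bar a_m$ does. Extend it to a tuple $\bar b$ containing the first $m$ elements. Applying (\ref{forth}) down the stack, each $\bar b_i$ has an extension with the atomic type of $\bar b$. So the search succeeds after all.

Thus the stack converges to a run following $F$. The types $\delta$ only grow, so their union is a computable diagram of its limit.
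\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Let $P$ be c.e.\ in $\es^{(n)}$, where $n\geq1$. Given $e$, consider the following $\es^{(n)}$-computable $n$-strategy. It plays $\bar x_{s+1}=\bar y_s$, except in the round $s$, if there is one, at which $e$ enters $P$. In that round it plays a tuple of $\B$ which is $\sim_n\bar y_s$. Such a tuple exists by (\ref{forth}), applied to the empty tuples.

Every run following this strategy eventually stays in one structure and exhausts it. So its limit is isomorphic to $\B$ if $e\in P$, and to $\A$ otherwise. Now apply Lemma \ref{down} $n-1$ times, and then Lemma \ref{bottom}.
\end{proof}

This gives the restriction on categoricity spectra that we will use.

\begin{cor}\label{index}
If $\Cat(\A)$ contains an approximable arithmetical degree, then $\mathrm{Ind}(\A)$ is $\Sigma^0_4$.
\end{cor}

\begin{proof}
Let $\dg d$ be such a degree. Then $\mathrm{Ind}(\A)$ is $\Sigma^0_3(\dg d)$, and hence arithmetical. If $e\in\mathrm{Ind}(\A)$, then $\mathrm{Iso}(\A,\M_e)$ has a $\dg d$-computable path, so it is approximable.

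Conversely, suppose that $\M_e$ is total and $\mathrm{Iso}(\A,\M_e)$ is approximable. If $\M_e\not\cong\A$, then Theorem \ref{pairs} reduces every arithmetical set to the complement of $\mathrm{Ind}(\A)$, which is impossible. So $\mathrm{Ind}(\A)$ is the set of $e$ such that $\M_e$ is total and $\mathrm{Iso}(\A,\M_e)$ is approximable. This set is $\Sigma^0_4$.
\end{proof}

\section{Filtering a tree}\label{filter}

We next need a path $X$ such that every tree which $X\oplus\es'$ can solve receives a map from one of a prescribed family of trees $R_\rho$. The construction is related to Harrington's method of pulling trees down through jumps \cite{HG}.

We attach $R_\rho$ at the node $\rho$ of a given tree $U$. We then stretch everything above $\rho$ so that one more functional converges on all of it. If the stretching gets stuck, we place everything above the point where it got stuck.

\begin{lemma}\label{filt}
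Let $U$ be a computable tree with a unique path $u$, and let $(R_\rho)_{\rho\in U}$ be a computable family of trees. There are a $\es'$-c.e.\ tree $T$, a $\es'''$-computable order-embedding $\Gamma:U\to T$, and a $\es'''$-computable set $G\subseteq U$ such that the following hold for $X=\Gamma[u]$.
\begin{enumerate}
\item[(a)] If $Y\in[T]$ extends $\Gamma(\rho_0)$, then either $Y=X$ and $\rho_0\subset u$, or $Y\oplus\es'$ computes a path through $R_\rho$ for some $\rho\in U$ extending $\rho_0$.
\item[(b)] If $\rho\in G$ and $|\rho|=\la e,i\ra$, then there is a $\es'$-computable, monotone, length-preserving map from $R_\rho$ to $S_i$.
\item[(c)] If $\Phi_e^{X\oplus\es'}\in[S_i]$, then $u\res\la e,i\ra\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
All enumerations in the construction use the oracle $\es'$. Trees are enumerated one string at a time, starting with $\emp$, and each string appears after its proper initial segments.

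Say that $\tau$ \emph{passes test} $(\la e,i\ra,m)$ if $\Phi_e^{\tau\oplus\es'}$ converges on all inputs below $m$ and the resulting string of length $m$ is in $S_i$. This relation is $\es'$-c.e., and it is preserved when $\tau$ is extended.

Let $\Theta$ range over indices of partial $\es'$-computable functions from strings to strings. Write $\Theta_\beta(\sigma)=\Theta(\beta\conc\sigma)$. For each $\rho\in U$ and each $\Theta$, we define $\es'$-c.e.\ trees $B(\rho,\Theta)$ and $T(\rho,\Theta)$, and a partial $\es'$-computable function $\theta=\theta_{\rho,\Theta}$. The definitions refer to one another effectively, so they are justified by the recursion theorem. First,
\[B(\rho,\Theta)=\{\emp\}\ \cup\ \la0\ra\conc R_\rho\ \cup\bigcup_{\rho\conc k\in U}\la k+1\ra\conc T\big(\rho\conc k,\Theta_{\la k+1\ra}\big).\]

To define $T(\rho,\Theta)$ and $\theta$, let $\sigma_0=\emp,\sigma_1,\dots$ be the enumeration of $B(\rho,\Theta\circ\theta)$.

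\emph{Step $j$}: This step begins when all earlier steps have ended and $\sigma_j$ has appeared. If $j=0$, let $\beta_j=\emp$. Otherwise let $\beta_j$ be the first immediate extension of $\theta(\sigma_j^-)$ that is not yet in $T(\rho,\Theta)$. Enumerate $B(\rho,\Theta_{\beta_j})$, and for each $\mu$ that appears, put $\beta_j\conc\mu$ into $T(\rho,\Theta)$. Continue until we see, for some $\mu$ that has appeared, that $\Theta(\beta_j\conc\mu)$ converges and passes test $(|\rho|,|\sigma_j|)$. Then set $\theta(\sigma_j)=\beta_j\conc\mu$ and end the step.

The construction is now fully described. Call $(\rho,\Theta)$ \emph{stuck} if some step $j$ begins and never ends. In that case let $\psi(\sigma)=\beta_j\conc\sigma$, and let $\Theta\circ\psi$ denote the index $\Theta_{\beta_j}$. Otherwise let $\psi=\theta$. The oracle $\es'''$ decides which case holds and finds an index for $\psi$.

We claim that $\psi$ is an order-embedding of $B(\rho,\Theta\circ\psi)$ into $T(\rho,\Theta)$, and that every path through $T(\rho,\Theta)$ is the image of a path. In the stuck case this holds because $T(\rho,\Theta)$ is the union of a finite tree and $\beta_j\conc B(\rho,\Theta_{\beta_j})$.

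In the other case, $\theta$ is defined on every $\sigma_j$. Distinct children of a string $\sigma$ are sent above distinct children of $\theta(\sigma)$, so $\theta$ is an order-embedding. Each step contributes a finite block of strings. A path can leave the block of step $l$ only through $\theta(\sigma_l)$, and it then enters the block of a step $j$ with $\sigma_j^-=\sigma_l$. So every path has the form $\theta[y]$, which proves the claim.

Now define indices $\Theta^\rho$ and $\Lambda^\rho$ by recursion on $\rho\in U$. Let $\Theta^{\emp}$ be the identity. Given $\Theta^\rho$, take the map $\psi$ for $(\rho,\Theta^\rho)$ and set
\[\Lambda^\rho=\Theta^\rho\circ\psi,\qquad \Theta^{\rho\conc k}=(\Lambda^\rho)_{\la k+1\ra},\qquad B^\rho=B(\rho,\Lambda^\rho).\]
Let $T=T(\emp,\Theta^{\emp})$ and $\Gamma(\rho)=\Lambda^\rho(\emp)$. Let $G$ be the set of $\rho$ such that $(\rho,\Theta^\rho)$ is not stuck. Both $\Gamma$ and $G$ are $\es'''$-computable.

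By the claim and induction, $\Theta^\rho$ is defined on all of $T(\rho,\Theta^\rho)$, and $\Lambda^\rho$ on all of $B^\rho$, and both are order-embeddings into $T$. Since $\Gamma(\rho\conc k)\supseteq\Lambda^\rho(\la k+1\ra)$, the map $\Gamma$ is an order-embedding too.

For (a), the claim gives $Y=\Lambda^{\emp}[y]$ for some $y\in[B^{\emp}]$. Suppose in general that $Y=\Lambda^\rho[y]$ with $y\in[B^\rho]$. If $y(0)=0$, then $Y\oplus\es'$ computes $y$, and hence a path through $R_\rho$. If $y(0)=k+1$, then the claim gives $Y=\Lambda^{\rho\conc k}[y']$ for some $y'\in[B^{\rho\conc k}]$, and we continue with $\rho\conc k$. As long as $\rho$ is a proper initial segment of $\rho_0$, the assumption $Y\supset\Gamma(\rho_0)$ forces $y(0)=\rho_0(|\rho|)+1$. So either we stop at some $\rho\supseteq\rho_0$, or we follow a path through $U$ that extends $\rho_0$. That path must be $u$, and then $Y=X$.

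For (b), $\Lambda^\rho(\sigma)$ passes test $(|\rho|,|\sigma|)$ for every $\sigma\in B^\rho$. So the required map sends $\sigma\in R_\rho$ to the first $|\sigma|$ values of $\Phi_e$ with oracle $\Lambda^\rho(\la0\ra\conc\sigma)\oplus\es'$.

For (c), let $\rho=u\res\la e,i\ra$, and suppose that $(\rho,\Theta^\rho)$ is stuck at step $j$. Then no string $\Lambda^\rho(\mu)$ with $\mu\in B^\rho$ passes test $(\la e,i\ra,|\sigma_j|)$. But $X$ has arbitrarily long initial segments of this form, namely the $\Gamma(u\res n)$ for $n\geq|\rho|$. So $\Phi_e^{X\oplus\es'}\notin[S_i]$.
\end{proof}

\section{A least element that is not a degree of categoricity}\label{counter}

We will use degrees $\dg y_m$, none of which lies above $\dg d$, although the join of any two does. For each $m$ in a generic set $I$, one tree in our sequence will demand either $\dg d$ or some $\dg y_l$ with $l\in I\setminus\{m\}$. Together these demands force $\dg d$.

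On the other hand, Corollary \ref{index} says that the demands made by a structure form a $\Sigma^0_4$ list. Such a list is too simple to notice every element of $I$, and so a single $\dg y_m$ will meet all of its demands.

\begin{lemma}\label{shares}
There are uniformly $\es^{(5)}$-computable functions $g_m$ such that the degrees $\dg y_m=\deg(\es^{(4)}\oplus g_m)$ satisfy $\dg y_m<\dg0^{(5)}$, and $\dg y_m\vee\dg y_l=\dg0^{(5)}$ for $m\neq l$.
\end{lemma}

\begin{proof}
We code integers by natural numbers. Let $C$ be the characteristic function of $\es^{(5)}$. We build $r:\omega\to\mathbb Z$ by finite extensions, with oracle $C$, so that each $g_m=r+mC$ is $1$-generic in $\mathbb Z^\omega$ relative to $\es^{(4)}$. This is possible because adding $mC$ is a $C$-computable automorphism of the tree $\mathbb Z^{<\omega}$, so any one requirement for $g_m$ can be met by extending $r$.

A $1$-generic computes no noncomputable c.e.\ set. Relativizing this to $\es^{(4)}$ gives $\dg y_m<\dg0^{(5)}$. Finally, $g_m-g_l=(m-l)C$.
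\end{proof}

\begin{theorem}\label{least}
There is a degree $\dg d$ with $\dg0'\leq\dg d\leq\dg0^{(5)}$ which is the least element of a path spectrum but is not a degree of categoricity.
\end{theorem}

\begin{proof}
Fix a set $I\leq_T\es^{(5)}$ which is $2$-generic relative to $\es'''$. By Lemma \ref{skolem}, there is a computable tree $U$ with a unique path $u$, of degree $\dg0^{(5)}$, such that $u(n)$ is odd if and only if $n\in I$. For $\rho\in U$, let
\[D(\rho)=\{n<|\rho|:\rho(n)\text{ is odd}\}.\]

By the limit lemma, the classes
\[\{g_m : m\in I\setminus D(\rho)\text{ and }D(\rho)\subseteq I\}\]
are $\Sigma^0_3(\es^{(4)})$, uniformly in $\rho$. Apply Lemma \ref{skolem} to them. Let $R_\rho$ consist of the resulting tree and a copy of the well-founded tree $L$, placed above different children of the root. Then $R_\rho$ is approximable, and
\begin{equation}\label{attach}
\begin{gathered}
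\text{$\dg x$ computes a path through $R_\rho$ if and only if}\\
\text{$D(\rho)\subseteq I$ and $\dg x\geq\dg y_m$ for some $m\in I\setminus D(\rho)$.}
\end{gathered}
\end{equation}

Take $T$, $\Gamma$, $G$ and $X$ from Lemma \ref{filt}, and let $\dg d=\deg(X\oplus\es')$. Since $\Gamma$ is a $\es'''$-computable order-embedding and $X=\Gamma[u]$, we have $\dg d\vee\dg0'''=\dg0^{(5)}$. In particular $\dg0'\leq\dg d\leq\dg0^{(5)}$, and no $\dg y_m$ lies above $\dg d$. By parts (b) and (c) of Lemma \ref{filt}, the degree $\dg d$ is approximable.

\medskip
\emph{The degree $\dg d$ is the least element of a path spectrum.} Let
\[P_m=\{Y\in[T] : Y\supset\Gamma(\rho)\text{ for some $\rho\in U$ with }m\in D(\rho)\}.\]
These classes are uniformly $\Sigma^0_3(\es')$. Let $\Sp$ be the path spectrum of the trees that Lemma \ref{skolem} gives for them.

If $m\in I$, then $X\in P_m$. Conversely, suppose that $Y\in P_m$. By Lemma \ref{filt}(a) and (\ref{attach}), we have $m\in I$, and
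\begin{equation}\label{alt}
\text{either $Y=X$, or $\deg(Y\oplus\es')\geq\dg y_l$ for some $l\in I\setminus\{m\}$.}
\end{equation}
So $P_m$ is nonempty exactly when $m\in I$, and $\dg d\in\Sp$.

Suppose that $\dg x\in\Sp$ and $\dg x\not\geq\dg d$. Applying (\ref{alt}) to any $m\in I$ gives $l\in I$ with $\dg x\geq\dg y_l$. Applying it to $l$ gives $l'\neq l$ with $\dg x\geq\dg y_{l'}$. Then $\dg x\geq\dg0^{(5)}\geq\dg d$, a contradiction. So $\dg d$ is least in $\Sp$.

\medskip
\emph{The degree $\dg d$ is not a degree of categoricity.} Let $\A$ be any computable structure with $\dg d\in\Cat(\A)$. It suffices to find $m$ with $\dg y_m\in\Cat(\A)$.

By Corollary \ref{index}, there is a $\es'''$-c.e.\ set $K$ such that the trees $S_i$ with $i\in K$ are exactly the trees $\mathrm{Iso}(\A,\M_e)$ with $e\in\mathrm{Ind}(\A)$. Consider the $\Pi^0_2(\es''')$ class
\[\mathcal G=\big\{J\subseteq\omega : (\forall i\in K)(\exists e)(\exists\rho\in G)\,\big[\,|\rho|=\la e,i\ra\text{ and }D(\rho)\subseteq J\,\big]\big\}.\]
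Each $S_i$ with $i\in K$ has a $\dg d$-computable path. So $I\in\mathcal G$, by Lemma \ref{filt}(c).

By genericity, some initial segment $I\res n$ forces membership in $\mathcal G$. That is, $\mathcal G$ contains every set that extends $I\res n$ and is $2$-generic relative to $\es'''$. Choose $m\in I$ with $m\geq n$. Finite variants of generic sets are generic, so $I\setminus\{m\}\in\mathcal G$.

Now let $i\in K$. There is $\rho\in G$, of length $\la e,i\ra$ for some $e$, with $D(\rho)\subseteq I\setminus\{m\}$. By (\ref{attach}), $\dg y_m$ computes a path through $R_\rho$. By Lemma \ref{filt}(b), it computes a path through $S_i$. Hence $\dg y_m\in\Cat(\A)$.
\end{proof}

\section{Strictly above $\dg0'$}\label{above}

A \emph{choice function} for a sequence of sets $(Q_n)$ is a function $q$ with $q(n)\in Q_n$ for all $n$. Recall that a degree is \emph{PA over} $\dg0'$ if it computes a path through every infinite $\es'$-computable tree with a $\es'$-computable bound. By the relativized cone avoidance theorem of Jockusch and Soare \cite{JS}, for each $\dg b\not\leq\dg0'$ some such degree is not above $\dg b$.

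\begin{theorem}\label{positive}
Let $(Q_n)$ be a uniformly $\Pi^0_2$ sequence of sets with no $\es'$-computable choice function. Let $\Sp$ be a path spectrum, every member of which computes $\es'$ and a choice function for $(Q_n)$. If $\Sp$ omits some degree PA over $\dg0'$, then $\Sp$ is a categoricity spectrum.
\end{theorem}

Our structure is a version of the one used by Turetsky \cite{Tur} and by Csima and Rossegger \cite{CR}. Its computable copies correspond to systems of linear equations on a forest, and isomorphisms correspond to solutions.

Those papers control the copies with a $\dg0''$-priority argument. We use the sets $Q_n$ instead, to slow the growth of the forest. Any given copy then catches up infinitely often above each sufficiently high node. When it does so with the wrong parity, we kill the node and make a new one. A copy that is isomorphic to our structure can afford this only finitely often on each level.

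\begin{proof}
Let $\Sp$ be the path spectrum of $(T_k)$. Some ill-founded $T_{k_0}$ has no path bounded by a $\es'$-computable function, since otherwise $\Sp$ would contain all degrees PA over $\dg0'$. Replacing each $T_k$ by its product with $T_{k_0}$ does not change $\Sp$. So we may assume that no $T_k$ has such a path.

Fix a computable function $a(n,q,s)\leq s$, nondecreasing in $s$, which tends to infinity with $s$ if and only if $q\in Q_n$. A \emph{label} of level $l$ is a triple $(k,\sigma,\kappa)$ with $\sigma\in T_k$, $\kappa\in\omega^{<\omega}$ and $|\sigma|=|\kappa|=l$. For $l>0$ its parent is $(k,\sigma^-,\kappa^-)$. The label is \emph{ready} at stage $s$ if $a(n,\kappa(n),s)\geq l$ for all $n<l$. The parent of a ready label is ready. Fix an effective list of the labels in which parents precede children.

We enumerate a forest $V$ of labelled nodes, with the labelling preserving levels and parents. Nodes are numbered in order of appearance, so $V$ is computable. Let $V_n$ be its $n$th level. A node is \emph{alive} until it or one of its ancestors is \emph{killed}. ``Above $\nu$'' includes $\nu$ itself.

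We read $\varphi_i(n)$ as a canonical index of a finite set. We regard it as convergent only when it has converged to a set of level $n$ nodes that have already appeared. A node $\nu$ is \emph{$i$-settled} at a stage if $\varphi_i(n)$ has converged for every $n$ up to the greatest level of a current node above $\nu$. Its \emph{$i$-weight} is then the number, modulo $2$, of current nodes above $\nu$ that belong to one of the sets $\varphi_i(n)$. We say that $i$ \emph{catches} $\nu$ if $\nu$ has level greater than $i$, is $i$-settled, and has $i$-weight $1$.

\emph{Stage $s$}: First consider each $i$ and each node $\nu$ alive at the start of the stage. If $i$ catches $\nu$, and $i$ has never killed a node with the label of $\nu$, then $i$ kills $\nu$. Next go through the first $s$ labels in order. For each one that is ready and has no living node, create a node with that label. It is a root if the level is $0$, and otherwise it is a child of the living node carrying the parent label.

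This defines $V$. Nothing is ever added above a node that is no longer alive. Nodes with a given label of level $l$ are killed at most $l$ times. So each label is carried by only finitely many nodes. If the label is ever ready, exactly one of them lives forever, and $\es'$ can find it. In particular, there is a unique root $r_k$ for each $k$.

A path through $V$ from $r_k$ computes a path through $T_k$. Conversely, let $f\in[T_k]$ and let $q$ be a choice function. All the labels $(k,f\res l,q\res l)$ become ready, so $f\oplus q\oplus\es'$ computes a path through $V$ from $r_k$.

Let $G_n$ be the group of finite subsets of $V_n$ under symmetric difference. Let $\pi:G_{n+1}\to G_n$ be the homomorphism sending each node to its parent. Given $c\in\prod_nG_n$, a \emph{solution} for $c$ is a $g\in\prod_nG_n$ with $\pi g_{n+1}=g_n+c_n$ for all $n$. Viewing $c$ and $g$ as functions from $V$ to $\mathbb Z/2$, this says that
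\begin{equation}\label{flow}
g(\nu)=c(\nu)+\sum_{\mu\text{ a child of }\nu}g(\mu)\qquad\text{for all }\nu\in V.
\end{equation}
Computability of $c$ or $g$ always refers to the sequence of canonical indices.

\begin{lemma}\label{solve}
If $c$ is computable and has a solution, then it has a $\es'$-computable solution.
\end{lemma}

\begin{proof}
Let $c=\varphi_i$, and let $g^*$ be a solution. Let $K$ be the c.e.\ set of nodes that $i$ ever catches.

We first show that each $K\cap V_n$ is finite. Suppose that $i$ catches $\nu$ at a stage when $\nu$ is killed or is already not alive. Then the finite tree above $\nu$ is final, and summing (\ref{flow}) over it gives $g^*(\nu)=1$. If instead $\nu$ survives being caught, then $i$ has earlier killed a node $\nu'$ with the same label, and $g^*(\nu')=1$. So every node of $K\cap V_n$ shares its label with a member of the finite set $g^*_n$. Each label is carried by finitely many nodes, so $K\cap V_n$ is finite. It follows that $\es'$ computes canonical indices of these sets.

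For $\nu\in K$, let the \emph{cluster} of $\nu$ be the set of nodes reachable from $\nu$ by passing to children within $K$. An infinite cluster would contain a path, by K\"onig's lemma. Its labels would give a path through some $T_k$ bounded by a $\es'$-computable function. So clusters are finite, and $\es'$ computes them.

Next we show that all sufficiently high nodes are $i$-settled infinitely often. Let $w(s)\geq s$ be the first stage from $s$ on at whose start $\varphi_i(0),\dots,\varphi_i(s)$ have all converged. Call $q$ \emph{$n$-fast} if $a(n,q,w(s))>a(n,q,s)$ for almost all $s$. This is a $\Sigma^0_2$ property, and it implies $q\in Q_n$. If every $n$ had an $n$-fast $q$, then $\es'$ would compute a choice function. So fix $n_*$ for which there is none, and let $n_0>\max(n_*,i)$.

Let $\nu$ have level at least $n_0$ and label $(k,\sigma,\kappa)$. For infinitely many $s$,
\[a(n_*,\kappa(n_*),w(s))=a(n_*,\kappa(n_*),s)\leq s.\]
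For such $s$, every node above $\nu$ at stage $w(s)$ has level at most $s$, because its label is ready. So $\nu$ is $i$-settled at stage $w(s)$, provided that it has appeared.

Now define $g$ on the levels from $n_0$ on. For $\nu\in K$, let $g(\nu)$ be the sum of $c$ over the cluster of $\nu$. For $\nu\notin K$, let $g(\nu)=0$. Then (\ref{flow}) clearly holds at nodes of $K$.

Let $\nu\notin K$ have level at least $n_0$. Choose a stage at which $\nu$ is $i$-settled and the clusters of its finitely many children in $K$ have appeared. At this stage all current nodes above $\nu$ are $i$-settled. Their $i$-weights satisfy (\ref{flow}) in the current finite forest, and vanish outside $K$. By downward induction, the weights agree with $g$ on those clusters. Since $\nu$ has weight $0$, equation (\ref{flow}) holds for $g$ at $\nu$.

Finally, define $g_n=\pi g_{n+1}+c_n$ for $n<n_0$.
\end{proof}

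For computable $c$, let $\A_c$ be the following computable structure. Its domain is the disjoint union of $\omega$ and the sets $G_n$. It has
\begin{itemize}
\item zero and successor on $\omega$, and a relation linking $n\in\omega$ to the elements of $G_n$;
\item a ternary relation holding of $(\nu,x,x+\{\nu\})$ whenever $\nu\in V_n$ and $x\in G_n$, where $\nu$ is regarded as an element of $\omega$;
\item a binary relation holding of $(x,\pi x+c_n)$ whenever $x\in G_{n+1}$;
\item a constant for the zero of $G_0$.
\end{itemize}
Let $\A=\A_0$. An isomorphism from $\A_c$ to $\A$ fixes $\omega$ and commutes with translations, so it acts on each $G_n$ as translation by some $g_n$. These translations form an isomorphism exactly when $g$ is a solution for $c$ with $g_0=0$.

Every computable copy $\B$ of $\A$ is computably isomorphic to some $\A_c$ with $c$ computable. To see this, effectively choose a point $b_n$ in the $n$th group of $\B$, with $b_0$ the constant. Identify $b_n+x$ with $x$, and define $c_n$ by $\pi(b_{n+1})=b_n+c_n$.

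We check that $\Cat(\A)=\Sp$. Let $\dg x\in\Sp$, and suppose that a computable $c$ has a solution $g^*$ with $g^*_0=0$. Take a $\es'$-computable solution $g$ from Lemma \ref{solve}. Then $g+g^*$ is a solution for $0$, so each node in its support has a child in its support. Thus $T_k$ is ill-founded for each of the finitely many $r_k\in g_0$. For each of them, $\dg x$ computes a path through $V$ from $r_k$, and such a path is a solution for $0$. Adding these paths to $g$ gives an $\dg x$-computable solution for $c$ that vanishes on level $0$. So $\dg x\in\Cat(\A)$.

Conversely, let $T_k$ be ill-founded. Put $c_0=\{r_k\}$, and $c_n=0$ for $n>0$. Since $\Sp$ is nonempty, there is a path through $V$ from $r_k$. With its root removed, it is a solution for $c$ that vanishes on level $0$. So $\A_c\cong\A$. Any solution vanishing on level $0$ contains a child of $r_k$, and contains a child of each of its nodes. It therefore computes a path through $T_k$. So $\Cat(\A)\subseteq\Sp$.
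\end{proof}

\begin{cor}\label{cones}
Let $\dg b\geq\dg0'$. Suppose that $\dg b$ is a $\Sigma^0_2$ degree other than $\dg0'$, or that $\dg b$ computes a function which is diagonally noncomputable relative to $\es'$. Then every path spectrum contained in the cone above $\dg b$ is a categoricity spectrum.
\end{cor}

\begin{proof}
In the first case, let $(B_s)$ be a $\es'$-computable enumeration of a set $B\in\dg b$, and let $Q_n=\{s:B_s\res n=B\res n\}$. These sets are uniformly $\Pi^0_2$, and $\dg b$ computes a choice function. Any choice function, joined with $\es'$, computes $B$. In the second case, let $Q_n$ be the set of $q$ such that $\Phi_n^{\es'}(n)$ does not converge to $q$.

In both cases no choice function is $\es'$-computable, and $\dg b>\dg0'$. By cone avoidance, a spectrum above $\dg b$ omits a degree PA over $\dg0'$. So Theorem \ref{positive} applies.
\end{proof}

\section{Bi-embeddable categoricity}\label{biemb}

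It remains to connect path spectra with embeddings. Bi-embeddable categoricity spectra are also studied in \cite{NS}, and we claim no priority for the next proposition. We include a short proof of the case that we need. The idea is to use function symbols, so that a substructure can contain at most one incomplete component, and that component must be a chain.

\begin{prop}\label{embed}
Every path spectrum contained in the cone above $\dg0'$ is a bi-embeddable categoricity spectrum.
\end{prop}

\begin{proof}
Let $\Sp$ be the path spectrum of $(T_k)$. For $n=\la k,j\ra$, the \emph{component} $C_n$ has \emph{colour} $k$. It consists of a \emph{handle} $h_n$ and the \emph{nodes} $(n,\sigma)$ for $\sigma\in T_k$. The domain of $\A$ is the disjoint union of $\omega$ and the components. The structure has
\begin{itemize}
\item zero and successor on $\omega$, and predicates for $\omega$ and for the handles;
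\item the preorder on $\bigcup_nC_n$ that compares the indices $n$;
\item a function sending each element of a component to its colour, and a function sending $(n,\sigma)$ to its level $|\sigma|$;
\item a function sending $h_n$ and the code of a string $\sigma\in T_k$ to $(n,\sigma)$;
\item a function $f$ with $f(x,y)=h_n$ if $x\in C_n$ and either $y$ lies in an earlier component, or $x$ and $y$ are nodes of $C_n$ with incomparable strings.
\end{itemize}
In all cases not mentioned, a function returns its first argument.

A substructure of $\A$ contains $\omega$, and it contains the whole of every component it meets, except possibly the first. Its part of that first component is either the whole component or a chain of nodes.

Let $\B$ be computable and bi-embeddable with $\A$. Then $\B$ has the form just described, and it has infinitely many whole components of each colour, with the components ordered in type $\omega$. We embed $\A$ into $\B$ computably by searching for an increasing sequence of handles with the right colours.

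Now let $\dg x\in\Sp$. Using $\es'$, list the components of $\B$ in order, and assign to them an increasing sequence of components of $\A$ with the same colours. Whole components are mapped using their handles. If the first component is a finite chain, we map it using finitely much information. If it is an infinite chain of colour $k$, then $T_k$ is ill-founded, and we map the chain level by level into an $\dg x$-computable path. So $\dg x$ computes an embedding of $\B$ into $\A$.

Conversely, let $T_k$ be ill-founded. Form a computable $\B$ by placing a new component of colour $k$ before all those of $\A$. It has no handle and has one node on each level, and $f$ treats these nodes as comparable. Then $\B$ is bi-embeddable with $\A$. Any embedding of $\B$ into $\A$ maps the new component onto a path through a copy of $T_k$. So every degree in the spectrum of $\A$ belongs to $\Sp$.
\end{proof}

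\begin{proof}[Proof of Theorems \ref{main} and \ref{threshold}]
Bi-embeddable categoricity spectra are path spectra. So by Proposition \ref{embed}, the degrees of bi-embeddable categoricity above $\dg0'$ are exactly the least elements of path spectra there. Theorem \ref{main} now follows from Theorem \ref{least}, and conditions (3) and (4) of Theorem \ref{threshold} are equivalent.

Corollary \ref{cones} gives the implication from (1) to (2). Condition (2) implies (3), because a path spectrum with a least element is the cone above that element. Finally, Theorem \ref{least} shows that (3) fails for $\dg b=\dg0'$.
\end{proof}

\begin{remark}
Although the degree $\dg d$ of Theorem \ref{main} is not a degree of categoricity, $\dg d\vee\dg b$ is one for every $\Sigma^0_2$ degree $\dg b>\dg0'$.
\end{remark}

\begin{proof}
A $\Sigma^0_2$ set $B\in\dg b$ is a $\Pi^0_2(\es')$ singleton, by the limit lemma. Add the tree for $\{B\}$ from Lemma \ref{skolem} to a sequence whose path spectrum is the cone above $\dg d$, and apply Corollary \ref{cones}.
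\end{proof}

\section{Conclusion}

A characterization of all degrees of categoricity must use more about isomorphisms than the fact that they are paths through computable trees. We have not found such a characterization.

Above $\dg0'$, our results treat two extremes. If a degree computes a choice function for a uniformly $\Pi^0_2$ sequence with no $\es'$-computable choice function, then path spectra decide whether it is a degree of categoricity. If a degree is arithmetical and approximable, then it must also satisfy the restriction of Corollary \ref{index}. What happens when the sets $E_k$ in the definition of approximability can be found only up to some finite $k$?

We can also ask how simple a counterexample can be. Ours lies below $\dg0^{(5)}$. Is there one below $\dg0''$?

Finally, the degree we built is not treeable, since each single tree with a $\dg d$-computable path has a $\dg y_m$-computable path for some $m$. So it is consistent with a positive answer to the question of Csima and Rossegger \cite{CR}, whether every treeable degree is a degree of categoricity. The obstruction found here comes from the well-founded members of a sequence of trees.

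\end{document}
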